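\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Question}

\begin{document}

\title{Infinite automorphism towers of hyperbolic Kazhdan groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a hyperbolic group with property (T) and trivial finite radical whose automorphism tower does not terminate after finitely many steps. Thus Wielandt's theorem does not extend to this class, although every term of such a tower has finite index in the next one by a theorem of Paulin. More precisely, every ordinal $\alpha\le\omega$ occurs as the height of such a tower. We also show that, for every $n\ge 2$, there is a finitely presented Kazhdan group whose iterated automorphism groups repeat, up to isomorphism, with least period $n$.
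\end{abstract}

\tableofcontents

\section{Introduction}

A group $G$ with trivial center embeds in $\Aut(G)$ as the subgroup of inner automorphisms, and $\Aut(G)$ again has trivial center. Setting $G_0=G$, $G_{\alpha+1}=\Aut(G_\alpha)$, and taking unions at limit ordinals, one obtains the \emph{automorphism tower} of $G$. Its \emph{height} $\tau(G)$ is the least ordinal $\alpha$ such that $G_{\alpha+1}=G_\alpha$. The central result of the subject is the following.

\begin{thm}[Wielandt, \cite{Wie}]
The automorphism tower of a finite group with trivial center has finite height.
\end{thm}

Thomas \cite{Th85} proved that the tower of every centerless group terminates and that all ordinals occur as heights. Recently, Halevi and Kaplan \cite{HK} found a countable group of uncountable height. On the other hand, the standard examples of non-elementary hyperbolic groups have short towers. For instance, non-abelian free groups of finite rank have height $1$ by a theorem of Dyer and Formanek \cite{DF}.

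Let $\mathcal K$ be the class of infinite hyperbolic groups with property (T) and trivial \emph{finite radical}, i.e., without non-trivial finite normal subgroups. Paulin's theorem \cite{Pau} implies that $\Out(G)$ is finite for every $G\in \mathcal K$, and it follows that $\Aut(G)\in\mathcal K$. Just as for finite groups, the finite part of the tower stays inside the class and each step is a finite extension. This leads to the automorphism tower problem for $\mathcal K$.

\begin{prob}\label{Q}
Is $\tau(G)$ finite for every $G\in\mathcal K$?
\end{prob}

The answer is affirmative for the classical members of $\mathcal K$, the uniform lattices in the isometry groups of quaternionic hyperbolic spaces. By Mostow rigidity, the tower of such a group is a chain of lattices in a single Lie group, and this chain stabilizes by the Kazhdan--Margulis theorem \cite{KM}. Caprace and Le Boudec \cite{CL} obtained similar finiteness results for lattices in products of totally disconnected groups. We show that, in general, the answer is negative.

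\begin{thm}\label{main}
For every ordinal $\alpha\le\omega$, there exists an infinite hyperbolic group $G$ with property (T) and trivial finite radical such that $\tau(G)=\alpha$. For $\alpha=\omega$, the group $G$ can be chosen so that $G_0,G_1,G_2,\ldots$ are pairwise non-isomorphic.
\end{thm}

To the best of our knowledge, no non-elementary hyperbolic group of infinite height was previously known, with or without property (T). (The infinite dihedral group is an elementary example, see \cite{Hulse}.) Infinite ascending chains of hyperbolic groups with finite index inclusions do occur among lattices acting on trees \cite{BK} and on right-angled buildings \cite{ThA}. However, these lattices do not have property (T), and an ascending chain need not be an automorphism tower: a single extra automorphism takes the tower out of the chain. The first step of the tower can be prescribed by the work of Chifan, Ioana, Osin, and Sun \cite{CIOS}, who realized every finite group as $\Out(G)$ with $G\in\mathcal K$. For Theorem \ref{main}, one finite presentation has to control infinitely many steps.

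Our second result concerns towers in which isomorphism types repeat. Scott asked whether the sequence of iterated automorphism groups of a finite group is eventually periodic (see \cite{Ham}). Thomas \cite{ThMO} asked whether a period greater than $1$ can occur at all, and Hamkins pointed out that this is unclear even for infinite groups. For finite groups, a negative answer has just been announced in \cite{Fin}. For infinite groups, every period occurs.

\begin{thm}\label{per}
For every integer $n\ge 2$, there exists a finitely presented linear group $G$ with property (T) and trivial center such that, for all $i,j<\omega$, we have $G_i\cong G_j$ if and only if $i\equiv j \pmod n$.
\end{thm}

In particular, there are two non-isomorphic groups each of which is isomorphic to the automorphism group of the other.

Both theorems rest on the mechanism behind the infinite dihedral example. Suppose that a group $\Gamma$ acts on an abelian group $D$ and $A\le D$ is $\Gamma$-invariant. Then the normalizer of $A\rtimes \Gamma$ in $D\rtimes\Gamma$ is $A^+\rtimes\Gamma$, where $A^+/A$ is the group of $\Gamma$-fixed points of $D/A$. For a suitable action, the operation $A\mapsto A^+$ never stabilizes. Theorem \ref{per} follows from a direct computation of this kind.

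To prove Theorem \ref{main}, we build a group $M$ on which a hyperbolic Kazhdan group $\Gamma$ and a compact abelian group $K$ act compatibly, and we identify the tower with a chain of groups $M\rtimes(A\rtimes\Gamma)$. As in \cite{BW,CIOS}, unwanted automorphisms are excluded with the help of torsion elements. The main difficulty is property (T). The usual way to obtain it by small cancellation is to make a normal subgroup a quotient of a Kazhdan group \cite{BO,CIOS,OW}. This cannot work for $M$ when $\alpha=\omega$. Indeed, the infinite group $K$ acts on $M$ faithfully and with finite orbits, so $M$ is not finitely generated. Instead, we place a large finite part of $M$ in a Kazhdan subgroup whose generators are comparatively short products of torsion elements, and we find fixed points by averaging.

Section \ref{Sec:Prel} collects the results on hyperbolic groups, small cancellation, and property (T) that we use. The group $M$ is constructed in Section \ref{Sec:Con}. In Section \ref{Sec:Tow}, we compute the towers and prove both theorems.

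\section{Preliminaries}\label{Sec:Prel}

\subsection{Quotients of hyperbolic groups}

Let $G$ be a hyperbolic group. The orders of its torsion elements are bounded. Every infinite order element $g\in G$ lies in a unique maximal virtually cyclic subgroup, namely
$$
E_G(g)=\{h\in G\mid hg^jh^{-1}=g^{\pm j}\text{ for some } j\ge 1\}.
$$
Two infinite order elements are \emph{commensurable} if they have conjugate non-zero powers. If $g_1,\ldots,g_k$ are pairwise non-commensurable, then $G$ is hyperbolic relative to $\{E_G(g_1),\ldots,E_G(g_k)\}$, see \cite{Osi06b}. We also use two standard facts from \cite{Osi06}: peripheral subgroups are almost malnormal, and a group that is hyperbolic relative to finitely many hyperbolic subgroups is hyperbolic.

A subgroup of $G$ is \emph{suitable} if it is not virtually cyclic and normalizes no non-trivial finite subgroup of $G$. For the next lemma, see \cite[Corollary 5.7]{Hull} and \cite[Lemma 3.23]{CIOS}.

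\begin{lem}\label{suit}
Let $G$ be a non-elementary hyperbolic group.
\begin{enumerate}
\item[(a)] Every suitable subgroup of $G$ contains arbitrarily many pairwise non-commensurable infinite order elements $g$ with $E_G(g)=\langle g\rangle$. In particular, its centralizer is trivial.
\item[(b)] If the finite radical of $G$ is trivial, then every non-trivial normal subgroup of $G$ is suitable.
\end{enumerate}
\end{lem}

The following is a consequence of the small cancellation theory of Olshanskii \cite{Ols} and Osin \cite{Osi10}, in the form given to it in \cite{CIOS}.

\begin{prop}\label{quot}
Let $G$ be a hyperbolic group, let $c,z\in G$, and suppose that $c$ has infinite order. Let $S_1,S_2$ be suitable subgroups and $F_1,F_2$ finite subsets of $G$. Then there is an epimorphism $\eta$ from $G$ onto a non-elementary hyperbolic group $\overline G$ with trivial finite radical such that the following hold.
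\begin{enumerate}
\item[(a)] $\Ker\eta$ is the normal closure of a subset of $F_1S_1\cup F_2S_2$, and $\eta(F_i)\subseteq\eta(S_i)$ for $i=1,2$.
\item[(b)] $\eta$ maps $E_G(c)$ isomorphically onto $E_{\overline G}(\eta(c))$.
\item[(c)] Every torsion element of $\overline G$ has a preimage of finite order.
\item[(d)] $C_{\overline G}(\eta(z))=\eta(C_G(z))$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the following special case of \cite[Lemma 3.24 and Theorem 3.27]{CIOS}. Suppose that a group is hyperbolic relative to a finite collection of subgroups, and a subgroup $S$ contains two infinite peripheral subgroups with trivial intersection. Given a finite set $F$ and an element $z$, there are elements $s_f\in S$, $f\in F$, such that the quotient map killing all $fs_f$ is injective on the union of the peripheral subgroups and satisfies (c) and (d), and the quotient is hyperbolic relative to the images of the peripheral subgroups.

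By Lemma \ref{suit}, there are $a_i,b_i\in S_i$ generating maximal virtually cyclic subgroups such that $c,a_1,b_1,a_2,b_2$ are pairwise non-commensurable. Take $E_G(c)$, $\langle a_1\rangle$, $\langle b_1\rangle$, $\langle a_2\rangle$, $\langle b_2\rangle$ as peripheral subgroups. Apply the quoted result to $(S_1,F_1)$, and then to the images of $(S_2,F_2)$. The composition $\eta\colon G\to \overline G$ satisfies (a), (c), and (d). The peripheral subgroups of $\overline G$ are virtually cyclic and almost malnormal, so $\overline G$ is hyperbolic and (b) holds. Finally, $\langle\eta(a_1)\rangle$ and $\langle\eta(b_1)\rangle$ are infinite maximal virtually cyclic subgroups with trivial intersection. Hence $\overline G$ is non-elementary and its finite radical is trivial.
\end{proof}

Recall that a group is \emph{complete} if its center and its outer automorphism group are trivial.

\begin{lem}\label{Gamma}
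Let $Q$ be a finitely presented, residually solvable group with property (T). There exist a complete group $\Gamma\in\mathcal K$ and an infinite perfect subgroup $B\lhd \Gamma$ such that $\Gamma/B\cong Q$.
\end{lem}

\begin{proof}
Start with a torsion-free uniform lattice in $Sp(2,1)$ and apply Proposition \ref{quot}, taking $S_1=S_2$ to be its commutator subgroup and $F_1=F_2$ a generating set. We obtain a perfect, torsion-free, non-elementary hyperbolic group with property (T). By \cite[Theorem 4.5]{CIOS}, every non-cyclic torsion-free hyperbolic group has an infinite quotient $B$ such that all non-trivial conjugacy classes of $B$ are infinite, $\Out(B)\cong Q$, and $\Aut(B)$ is hyperbolic. In our case, $B$ is perfect and has property (T). Therefore $\Gamma=\Aut(B)$ has property (T).

A finite normal subgroup of $\Gamma$ meets $B$ trivially, so it centralizes $B$ and is trivial. Thus $\Gamma\in\mathcal K$. The subgroup $B$ is the intersection of the derived series of $\Gamma$, and so it is characteristic. Consequently, any automorphism of $\Gamma$ can be composed with an inner one so as to fix $B$ pointwise. It is then the identity, because $C_\Gamma(B)=\{1\}$.
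\end{proof}

\subsection{Small cancellation over free products}

We follow the terminology of \cite[Section V.9]{LS}. The length of an element of a free product is the number of syllables in its normal form.

\begin{lem}\label{fp}
Let $F$ be a free product of finitely many hyperbolic groups. Let $\mathcal R\subseteq F$ be a finite set of cyclically reduced words of the same length $\lambda\ge 20$ whose symmetrization satisfies $C'(1/20)$. Suppose that no word in $\mathcal R$ is a proper power or has three cyclically consecutive syllables of the form $b^{-1},a,b$. Let $\overline F$ be the quotient of $F$ by the normal closure of $\mathcal R$.
\begin{enumerate}
\item[(a)] The factors of $F$ embed in $\overline F$, and $\overline F$ is hyperbolic.
\item[(b)] Every torsion element of $\overline F$ is conjugate into a factor.
\item[(c)] If $A$, $A'$ are factors, $g\in \overline F$, and $g^{-1}Ag\cap A'\ne\{1\}$, then $A=A'$ and $g\in A$.
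\end{enumerate}
\end{lem}

\begin{proof}
By Greendlinger's lemma \cite[Theorem V.9.3]{LS}, every non-trivial normal form representing $1$ in $\overline F$ has a subword of length greater than $0.85\lambda-2$ in common with a cyclic shift of a word from $\mathcal R^{\pm1}$. It is a standard consequence that the factors embed and that $\overline F$ is hyperbolic relative to them \cite{Osi06}. This gives (a). Part (b) is the torsion theorem, see \cite[Section V.10]{LS}.

To prove (c), we may replace $g$ with any element of $AgA'$. Choose a shortest word $w$ representing an element of this double coset. Then $w^{-1}awa'=1$ in $\overline F$ for some non-trivial $a\in A$ and $a'\in A'$. If $w$ is empty, then $A=A'$ by Greendlinger's lemma, and we are done. Otherwise $w^{-1}awa'$ is a normal form, so it contains a subword as above. By assumption, the middle syllable $a$ cannot be an interior syllable of this subword. Hence $w^{\pm1}$ contains more than $0.85\lambda-4>\lambda/2$ consecutive syllables of a relator. This contradicts the minimality of $w$.
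\end{proof}

\subsection{Property (T)}

By the Delorme--Guichardet theorem \cite[Theorem 2.12.4]{BHV}, a countable group has property (T) if and only if each of its affine isometric actions on a real Hilbert space has a fixed point.

\begin{lem}\label{T}
Let $P$ be a group with property (T), and let $\mathcal S$ be a finite symmetric generating set of $P$ containing $1$. There are constants $\kappa>0$ and $0<\rho<1$ with the following property. Suppose that $P$ acts on a real Hilbert space by affine isometries, and let $\mu\xi=|\mathcal S|^{-1}\sum_{p\in \mathcal S}p\xi$. If $o$ is the $P$-fixed point nearest to $\xi$, then
$$
\|\xi-o\|\le\kappa\max_{p\in\mathcal S}\|p\xi-\xi\|\quad\text{and}\quad \|\mu^j\xi-o\|\le\rho^j\|\xi-o\|\ \text{ for all } j\ge 1.
$$
\end{lem}

\begin{proof}
With $o$ as the origin, the action is an orthogonal representation and $\xi$ lies in the orthogonal complement of the invariant vectors. The first inequality is then the definition of a Kazhdan constant. On this complement, the spectrum of the self-adjoint operator $\mu$ is uniformly separated from $1$ by property (T), and from $-1$ because $1\in\mathcal S$.
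\end{proof}

\section{Equivariant small cancellation}\label{Sec:Con}

\subsection{The initial data}\label{Sec:Data}

Fix $s\in\{1,2,\ldots,\infty\}$. The case $s=\infty$ will give the tower of height $\omega$, and finite values of $s$ will give the finite heights. Let $\mathcal O=\FF_2[t]/(t^s)$, where $t^\infty=0$. Let $V=\mathcal O^4$, with the standard basis $e_1,\ldots,e_4$, and put $e=e_4$. We denote by $Q$ the group of matrices in $SL_4(\mathcal O)$ that are upper unitriangular modulo $t$.

The group $Q$ acts on each $V/t^nV$ through a finite $2$-group, so it is residually solvable. It is finitely presented and has property (T). This is obvious for $s<\infty$. For $s=\infty$, it has finite index in $SL_4(\FF_2[t])$, which is finitely presented by \cite{RS} and is a lattice in the Kazhdan group $SL_4(\FF_2((t^{-1})))$, see \cite[Chapter 1]{BHV}. Let $B\lhd\Gamma$ be the groups provided by Lemma \ref{Gamma}. Using Lemma \ref{suit}, we fix an infinite order element
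$$
c\in B\quad\text{such that}\quad E_\Gamma(c)=\langle c\rangle .
$$
The abelianization of $\Gamma$ is finite. Choose an odd prime $r$ that does not divide its order and is not the order of an element of $\Gamma$. Let $Z=\langle z\rangle$ be cyclic of order $r$, and let $P=\Gamma\times Z$. This group has property (T) and acts on $V$ through $Q$. We set
$$
K=\operatorname{Hom}(V,\{\pm1\})\quad\text{and}\quad L=K\rtimes P,
$$
where $(pkp^{-1})(v)=k(p^{-1}v)$. Note that $z$ is central in $L$ and that $c$ commutes with $K$.

For $n\ge 1$, let $V_n$ be the $\FF_2$-span of the vectors $t^je_i$ with $j<n$. Let $K_n$ and $W_n$ be the annihilators in $K$ of $t^nV$ and of $V_n$, respectively. Since $V=V_n\oplus t^nV$, we have
\begin{equation}\label{split}
K=K_n\times W_n .
\end{equation}
The subgroup $K_n$ is finite and normal in $L$, and its elements are determined by their values on $V_n$.

\begin{lem}\label{basis}
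For every $n$, the space $V_n$ has a basis of the form $\sigma_1e,\ldots,\sigma_me$, where $\sigma_1,\ldots,\sigma_m\in\Gamma\setminus\{1\}$ and $4\le m\le 4n$.
\end{lem}

\begin{proof}
Let $n'=\min\{n,s\}$. Consider the vector $e=ce$, the vectors $e+t^je_i$ for $1\le i\le 3$ and $0\le j<n'$, and the vectors $e+e_1+t^je$ for $1\le j<n'$. They form a basis of $V_n$. Each of them is obtained from $e$ by applying at most two elementary matrices from $Q$.
\end{proof}

We now fix the remaining parameters. Let $H$ be a non-trivial torsion-free hyperbolic group with property (T). Choose finite symmetric generating sets $\mathcal S_H$ of $H$ and $\mathcal S_P$ of $P$, both containing $1$. Let $\kappa$ be the first constant from Lemma \ref{T} for $(H,\mathcal S_H)$, and let $\rho$ be the second one for $(P,\mathcal S_P)$. Let $d\ge 1$ bound the degrees of the entries of the matrices by which the elements of $\mathcal S_P$ act on $V$. Choose $\nu\ge1$ so large that
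$$
\rho^\nu\bigl(1+1600\kappa(d\nu+1)\bigr)\le 1/2 .
$$
For the rest of Section \ref{Sec:Con}, we set $n=d\nu+1$, fix $\sigma_1,\ldots,\sigma_m$ as in Lemma \ref{basis}, and put
$$
\ell=100m,\qquad W=W_n,\qquad \Lambda=K_n\rtimes P .
$$
Our choices ensure that
\begin{equation}\label{par}
\rho^\nu(1+4\kappa\ell)\le 1/2\qquad\text{and}\qquad pe\in V_n\ \text{ for all } p\in\mathcal S_P^{\,\nu}.
\end{equation}
These two conditions are compatible because the exponentially many vectors $pe$, $p\in\mathcal S_P^{\,\nu}$, span a space whose dimension is only linear in $\nu$. Finally, by Dirichlet's theorem, there is a prime $q\equiv1\pmod r$ such that $q>2\ell|\mathcal S_H|$ and $\Gamma$ has no elements of order $q$.

The next observation lets us impose relations in a finitely generated group without losing the action of $K$.

\begin{lem}\label{equi}
Suppose that $L$ acts on a group $N$ by automorphisms and that $W$ fixes a subset $\mathcal R\subseteq N$ pointwise. Then the following subgroups of $N$ coincide: the normal closure of $\mathcal R$ in $N\rtimes L$, the normal closure of $\mathcal R$ in $N\rtimes\Lambda$, and the normal closure of $\bigcup_{k\in K_n}k\mathcal Rk^{-1}$ in $N\rtimes P$.
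\end{lem}

\begin{proof}
By (\ref{split}), we have $N\rtimes L=(N\rtimes\Lambda)W=(N\rtimes P)K_nW$. Thus all three subgroups are generated by the same set of conjugates.
\end{proof}

\subsection{Adding a Kazhdan subgroup}

Let $\langle x\rangle$ be cyclic of order $q$, and let $K$ act on it by $kxk^{-1}=x^{k(e)}$. The iterated amalgamated product
$$
(H\times W)\ast_W L\ast_K(\langle x\rangle\rtimes K)
$$
admits a retraction onto $L$ that kills $H$ and $x$. Thus it has the form $M_0\rtimes L$. For $p\in P$, we write $x_p=pxp^{-1}$. Then
\begin{equation}\label{sign}
kx_pk^{-1}=x_p^{k(pe)}\quad\text{for all } k\in K.
\end{equation}
In particular, $x_p$ commutes with $W$ whenever $pe\in V_n$.

Consider the action of $M_0\rtimes P$ on the Bass--Serre tree. Since $P$ is a complement to $K$ in $L$, the edge stabilizers are trivial. There is one orbit of vertices of type $L$, and one orbit of vertices of type $\langle x\rangle\rtimes K$ and of edges of type $K$. The orbits of vertices of type $H\times W$ and of edges of type $W$ are indexed by $K/W$. Hence
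\begin{equation}\label{free}
M_0\rtimes P=P\ast\langle x\rangle\ast\Bigl(\mathop{\ast}_{k\in K_n}kHk^{-1}\Bigr).
\end{equation}

Choose pairwise distinct integers $a(h,i)$ with $1\le a(h,i)<q/2$, indexed by $h\in\mathcal S_H\setminus\{1\}$ and $1\le i\le\ell$. Reading the subscripts of the elements $\sigma_i$ modulo $m$, we put
$$
w_h=x_{\sigma_1}^{a(h,1)}x_{\sigma_2}^{a(h,2)}\cdots x_{\sigma_\ell}^{a(h,\ell)} .
$$
Let $M_1$ be the quotient of $M_0$ by the normal closure in $M_0\rtimes L$ of the elements $h^{-1}w_h$. Here and below, we keep the same names for the images of elements and subgroups in quotients. Let
$$
U_1=M_1\rtimes\Lambda\quad\text{and}\quad C=\langle c\rangle\times K_n\times Z\le\Lambda .
$$
By an \emph{$r$-element} we mean an element whose order is a power of $r$.

\begin{lem}\label{U1}
The group $U_1$ is hyperbolic, and the following hold.
\begin{enumerate}
\item[(a)] $C_{U_1}(z)=\Lambda$ and $E_{U_1}(c)=C$.
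\item[(b)] Every $r$-element of $U_1$ is conjugate into $Z$.
\item[(c)] $H$ embeds in $U_1$ as a suitable subgroup.
\end{enumerate}
\end{lem}

\begin{proof}
The elements $h^{-1}w_h$ commute with $W$. By Lemma \ref{equi}, the group $M_1\rtimes P$ is the quotient of the free product (\ref{free}) by the relators
$$
R_{h,k}=(kh^{-1}k^{-1})\,\sigma_1\,x^{\varepsilon_1a(h,1)}\,(\sigma_1^{-1}\sigma_2)\,x^{\varepsilon_2a(h,2)}\cdots(\sigma_{\ell-1}^{-1}\sigma_\ell)\,x^{\varepsilon_\ell a(h,\ell)}\,\sigma_\ell^{-1},
$$
where $k\in K_n$ and $\varepsilon_i=k(\sigma_ie)$. These words are cyclically reduced and have length $2\ell+2$. We check that they satisfy the assumptions of Lemma \ref{fp}.

Consider a subword of length $2m+2$ of a cyclic shift of $R_{h,k}^{\pm1}$. It contains $m$ syllables from $\langle x\rangle$ whose indices $i$ are consecutive modulo $\ell$. Each of these syllables determines the pair $(h,i)$, and their order determines the exponent $\pm1$. The corresponding signs $\varepsilon_i$ are then determined as well. Since $m$ divides $\ell$, these signs are the values of $k$ on a basis of $V_n$, so they determine $k$. Thus the subword occurs in only one place among all the cyclic words $R_{h,k}^{\pm1}$. Allowing for split syllables at the two ends, we see that every piece has length at most $2m+3<(2\ell+2)/20$.

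No relator is a proper power, since it has exactly one syllable outside $P\cup\langle x\rangle$. Next, consider two syllables at cyclic distance $2$. If they belong to $P$, their product is one of the elements $\sigma_2$, $\sigma_{\ell-1}^{-1}$, $\sigma_\ell^{-1}\sigma_1$, $\sigma_{i-1}^{-1}\sigma_{i+1}$, all of which are non-trivial. Otherwise, they either lie in different factors or are powers of $x$ with different values of $a(h,i)$. In no case are they mutually inverse.

Thus Lemma \ref{fp} applies to $M_1\rtimes P$. This group has finite index in $U_1$, so $U_1$ is hyperbolic. By Lemma \ref{fp} (c), no non-trivial element of $M_1$ commutes with a non-trivial element of $P$.

(a) Let $g=uv$, where $u\in M_1$ and $v\in\Lambda$. If $g$ commutes with $z$, then so does $u$, and hence $u=1$. Now suppose that $gc^jg^{-1}=c^{\pm j}$ for some $j\ge1$. Projecting to $\Gamma$, we see that the sign is $+$ and $v\in C$. Since $C$ is abelian, $u$ commutes with $c^j$, and again $u=1$.

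(b) All $r$-elements of $\Lambda$ belong to $Z$. Hence every $r$-element of $U_1$ lies in $M_1\rtimes Z\le M_1\rtimes P$. By Lemma \ref{fp} (b), it is conjugate into a factor of (\ref{free}), and therefore into $Z$.

(c) Let $g$ belong to a finite subgroup normalized by $H$. Then $g$ commutes with some $h\in H\setminus\{1\}$. Write $g=g_0k$ with $g_0\in M_1\rtimes P$ and $k\in K_n$, so that $g_0(khk^{-1})g_0^{-1}=h$. By Lemma \ref{fp} (c), we have $k=1$ and $g_0\in H$. As $H$ is torsion-free, $g=1$.
\end{proof}

\subsection{Adding a generator that commutes with $c$}

We now add a torsion element that can be recognized from $c$. Let $\langle y\rangle$ be cyclic of order $q$, and let $\theta\in\FF_q^\times$ have order $r$. The subgroup $\widehat C=\langle c\rangle\times K\times Z$ of $L$ acts on $\langle y\rangle$ by
$$
cyc^{-1}=y,\qquad kyk^{-1}=y^{k(e)},\qquad zyz^{-1}=y^\theta .
$$
The amalgamated product $(M_1\rtimes L)\ast_{\widehat C}(\langle y\rangle\rtimes\widehat C)$ retracts onto $L$ by killing $M_1$ and $y$. We write it as $M_2\rtimes L$. For $p\in P$, the elements $y_p=pyp^{-1}$ satisfy
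\begin{equation}\label{signy}
ky_pk^{-1}=y_p^{k(pe)}\quad\text{and}\quad zy_pz^{-1}=y_p^\theta .
\end{equation}
The subgroup generated by all $x_p$ and $y_p$ is normalized by $L$ and contains $H$. Hence it is the whole of $M_2$.

Let $U_2=M_2\rtimes\Lambda$. Since $M_2\rtimes L=U_2\widehat C$, the group $U_2$ acts transitively on the edges of the Bass--Serre tree $\mathcal T$ of the amalgam. Therefore
$$
U_2=U_1\ast_C E,\quad\text{where}\quad E=\langle y\rangle\rtimes C .
$$

\begin{lem}\label{U2}
The group $U_2$ is hyperbolic, and the following hold.
\begin{enumerate}
\item[(a)] $C_{U_2}(z)=\Lambda$ and $E_{U_2}(c)=E$.
\item[(b)] Every $r$-element of $U_2$ is conjugate into $Z$.
\item[(c)] The subgroups $H$ and $J=\langle y_{\sigma_1},\ldots,y_{\sigma_m}\rangle$ are suitable in $U_2$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{U1} (a), $U_1$ is hyperbolic relative to $C$. Amalgamating it along $C$ with a finitely generated group $E$ gives a group that is hyperbolic relative to $E$, by \cite[Theorem 0.1(2)]{Dah}. Since $E$ is virtually cyclic, $U_2$ is hyperbolic and $E=E_{U_2}(c)$.

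Let $o$ be the vertex of $\mathcal T$ with stabilizer $U_1$. An element of order $r$ in $E$ acts on $E/C\cong\FF_q$ as an affine map with non-trivial linear part, so it has exactly one fixed point. Thus every vertex of type $E$ in the fixed subtree of $z$ is a leaf of that subtree, and $o$ is its only vertex of type $U_1$. The centralizer of $z$ must fix $o$, and (a) follows from Lemma \ref{U1}.

Every torsion element of $U_2$ is conjugate into $U_1$ or $E$. The $r$-elements of $E$ lie in the finite group $\langle y\rangle\rtimes Z$. So (b) follows from Lemma \ref{U1} and Sylow's theorem.

A finite subgroup normalized by $H$ centralizes a finite index subgroup of $H$. The latter fixes no vertex other than $o$, because edge stabilizers are virtually cyclic. Hence the finite subgroup lies in $U_1$, and it is trivial by Lemma \ref{U1} (c).

It remains to consider $J$. The group $C\cap\Gamma=\langle c\rangle$ fixes $e$, so the edges $\sigma_iC$, $1\le i\le m$, are distinct. They join $o$ to distinct vertices $o_i=\sigma_iE$. The group $\langle y_{\sigma_i}\rangle$ fixes $o_i$ and acts freely on the edges at $o_i$. In particular, $J$ contains the free product $\langle y_{\sigma_1}\rangle\ast\langle y_{\sigma_2}\rangle$ and is not virtually cyclic. Let $F$ be a finite subgroup normalized by $J$. The fixed subtree of $F$ is non-empty and invariant under each $y_{\sigma_i}$, so it contains every $o_i$. Thus $F$ fixes the edge $\sigma_1C$, which implies $F\le K_n\times Z$. Then $[F,J]\le F\cap M_2=\{1\}$. If $kz^j\in F$, then (\ref{signy}) gives $k(\sigma_ie)\theta^j=1$ in $\FF_q$ for all $i$. Since $r$ is odd, we obtain $z^j=1$ and $k=1$.
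\end{proof}

\subsection{The final quotient}

\begin{prop}\label{M}
There exist a group $M$ with an action of $L$ and an element $y\in M$ of order $q$ such that the group $G=M\rtimes P$ has the following properties.
\begin{enumerate}
\item[(a)] $M$ is generated by the elements $y_\gamma=\gamma y\gamma^{-1}$, $\gamma\in\Gamma$, and these elements satisfy (\ref{signy}).
\item[(b)] $C_M(c^j)=\langle y\rangle$ for every $j\ge1$.
\item[(c)] $C_M(z)=\{1\}$, and every element of order $r$ in $M\rtimes Z$ is conjugate into $Z$ by an element of $M$.
\item[(d)] $G\in\mathcal K$ and $C_G(M)=\{1\}$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Proposition \ref{quot} to $U_2$, $c$, $z$, and
$$
S_1=H,\quad F_1=\{x_p\mid p\in\mathcal S_P^{\,\nu}\}\cup\{y\},\qquad S_2=J,\quad F_2=\{x\}.
$$
All four sets lie in $M_2$ and commute with $W$ by (\ref{par}), (\ref{sign}), and (\ref{signy}). By Lemma \ref{equi}, the kernel of the resulting map $\eta$ is an $L$-invariant subgroup of $M_2$. Hence $L$ acts on $M=M_2/\Ker\eta$, and the quotient of $U_2$ is $U=M\rtimes\Lambda$.

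The group $E$ embeds in $U$ and equals $E_U(c)$. So $y$ still has order $q$, and (b) holds since $E\cap M=\langle y\rangle$. The group $M$ is generated by the $P$-conjugates of $x$ and $y$, and $x\in J$ in $U$. This gives (a). Next, $C_U(z)=\Lambda$, so $C_M(z)=\{1\}$. An element of order $r$ in $U$ has a torsion preimage in $U_2$, and a suitable power of this preimage is an $r$-element with the same image. By Lemma \ref{U2} (b), the given element is conjugate into $Z$. As $\Lambda$ centralizes $Z$, the conjugator can be taken in $M$. This proves (c).

By Lemma \ref{suit}, the normal subgroup $M$ is suitable in $U$ and has trivial centralizer. The group $G$ has finite index in $U$ and contains $M$. So it is infinite, hyperbolic, and has trivial finite radical.

It remains to prove that $G$ has property (T). We use iterated averaging, a method familiar from fixed point theorems for random groups \cite{Gro}. In $G$, we have $y\in H$ and $h=w_h$ for all $h\in\mathcal S_H\setminus\{1\}$. Hence $G$ is generated by $P$ and $x$. Suppose that $G$ acts on a real Hilbert space by affine isometries, and let $\delta(\xi)$ denote the distance from a point $\xi$ to the non-empty set of $P$-fixed points.

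Let $\xi$ be fixed by $x$. Every $p\in P$ moves $\xi$ by at most $2\delta(\xi)$. Every power of $x_p$ fixes $p\xi$, so it moves $\xi$ by at most $4\delta(\xi)$. It follows that every $h\in\mathcal S_H$ moves $\xi$ by at most $4\ell\delta(\xi)$. By Lemma \ref{T}, there is an $H$-fixed point $\xi'$ with
$$
\|\xi'-\xi\|\le4\kappa\ell\,\delta(\xi),\quad\text{and hence}\quad\delta(\xi')\le(1+4\kappa\ell)\,\delta(\xi).
$$
For $p\in\mathcal S_P^{\,\nu}$, the element $p^{-1}xp$ belongs to the image of $H$ in $G$. Therefore $x$ fixes $p\xi'$. Let $\mu$ be the averaging map of $\mathcal S_P$. The point $\xi''=\mu^\nu\xi'$ is a convex combination of such points $p\xi'$, so it is also fixed by $x$. By Lemma \ref{T} and (\ref{par}),
$$
\delta(\xi'')\le\rho^\nu\delta(\xi')\le\delta(\xi)/2
$$
and
$$
\|\xi''-\xi\|\le2\delta(\xi')+\|\xi'-\xi\|\le(2+12\kappa\ell)\,\delta(\xi).
$$
Since $x$ has finite order, it has a fixed point. Starting from it and iterating the map $\xi\mapsto\xi''$, we obtain a Cauchy sequence. Its limit is fixed by both $x$ and $P$, and hence by $G$.
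\end{proof}

\section{Automorphism towers of Kazhdan groups}\label{Sec:Tow}

\subsection{Diagonal automorphisms}

Let $M$ and $G$ be as in Proposition \ref{M}. We denote by $D$ the group of all automorphisms of $M$ that preserve each subgroup $\langle y_\gamma\rangle$, $\gamma\in\Gamma$. Recording the exponent by which an automorphism acts on each $y_\gamma$, we identify $D$ with a group of functions $\Gamma\to\FF_q^\times$. In particular, $D$ is abelian of exponent dividing $q-1$. The group $\Gamma$ acts on $D$ by conjugation, that is, by left translation of functions. The subgroup $D^\Gamma$ of fixed points consists of constant functions, so it is finite and cyclic.

By Lemma \ref{basis}, the orbit $\Gamma e$ spans $V$. It follows from (\ref{signy}) that $Z$ and $K$ embed $\Gamma$-equivariantly in $D$, and we identify them with their images. We will not need to know $D$ exactly. For a $\Gamma$-invariant subgroup $A\le D$, let
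$$
G(A)=M\rtimes(A\rtimes\Gamma)\quad\text{and}\quad A^+=\{f\in D\mid [f,\gamma]\in A\text{ for all }\gamma\in\Gamma\}.
$$
Then $G=G(Z)$, and the normalizer of $G(A)$ in $G(D)$ is $G(A^+)$. Define
$$
A_0=Z,\qquad A_{j+1}=A_j^+,\qquad A_\omega=\bigcup_{j<\omega}A_j .
$$

\begin{lem}\label{A}
\begin{enumerate}
\item[(a)] For every $j<\omega$, the group $A_j$ is finite. Moreover, $A_\omega^+=A_\omega$.
\item[(b)] $K_i\le A_\omega$ for every $i\ge1$.
\item[(c)] $Z$ is the only subgroup of order $r$ in $A_\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma_1,\ldots,\gamma_k$ generate $\Gamma$. The map $f\mapsto([f,\gamma_1],\ldots,[f,\gamma_k])$ is a homomorphism $D\to D^k$ with finite kernel $D^\Gamma$, and $A^+$ is the preimage of $A^k$. This implies (a).

The group $\Gamma$ acts on the finite $2$-group $K_i$ through a finite $2$-group. So $K_i$ has a finite $\Gamma$-invariant series with trivial action on the factors, and (b) follows by induction along this series.

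Finally, $\Gamma$ acts trivially on the factors of the series $\{1\}\le A_0\le\ldots\le A_j$. Hence it acts on the Sylow $r$-subgroup of $A_j$ through a finite $r$-group. By the choice of $r$, this action is trivial. Thus the Sylow subgroup lies in the cyclic group $D^\Gamma$, which gives (c).
\end{proof}

\begin{lem}\label{cent}
The centralizer of $M$ in $G(D)$ is trivial.
\end{lem}

\begin{proof}
Let $g$ belong to this centralizer, which is a normal subgroup of $G(D)$. Since $z$ is central in $D\rtimes\Gamma$, the commutator $[g,z]$ lies in $M$ and centralizes $M$. It is trivial by Proposition \ref{M} (d). As $C_M(z)=\{1\}$, we obtain $g=f\gamma$ with $f\in D$ and $\gamma\in\Gamma$. Thus $\gamma$ acts on $M$ as an element of $D$. The elements of $\Gamma$ with this property form a normal subgroup, which is abelian because $\Gamma$ acts on $M$ faithfully. It is trivial by Lemma \ref{suit} (b). Hence $\gamma=1$, and so $f=1$.
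\end{proof}

\begin{prop}\label{rigid}
Let $A=A_\alpha$ for some $\alpha\le\omega$. Then conjugation induces an isomorphism $G(A^+)\to\Aut(G(A))$.
\end{prop}

\begin{proof}
Injectivity follows from Lemma \ref{cent}. It suffices to show that every $\phi\in\Aut(G(A))$ is the conjugation by an element of $G(D)$. In doing so, we are free to compose $\phi$ with inner automorphisms of $G(A)$.

The group $A\rtimes\Gamma$ has no elements of order $q$. Hence $M$ is the subgroup generated by all elements of order $q$ in $G(A)$, and $\phi(M)=M$.

By the choice of $r$ and Lemma \ref{A} (c), the image of $\phi(z)$ in $A\rtimes\Gamma$ lies in $Z$. By Proposition \ref{M} (c), we may assume that $\phi(Z)=Z$. Then $\phi$ preserves the centralizer of $Z$, which is $A\rtimes\Gamma$. It also preserves $A$, the largest abelian normal subgroup of this centralizer. The induced automorphism of $\Gamma$ is inner, because $\Gamma$ is complete. Thus we may assume that
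\begin{equation}\label{phi}
\phi(\gamma)\in A\gamma\quad\text{for all }\gamma\in\Gamma .
\end{equation}

In particular, $\phi(c)\in A_ic$ for some $i<\omega$. Since $\langle c\rangle$ has finite index in $A_i\rtimes\langle c\rangle$, we have $\phi(c)^j=c^j$ for some $j\ge1$. Proposition \ref{M} (b) now shows that $\phi$ preserves $\langle y\rangle$. Together with (\ref{phi}), this implies that $\phi$ preserves every $\langle y_\gamma\rangle$. In other words, the restriction of $\phi$ to $M$ is an element $f\in D$. For each $g\in G(A)$, the elements $\phi(g)$ and $fgf^{-1}$ induce the same automorphism of $M$. They are equal by Lemma \ref{cent}.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{per}}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{rigid} and Lemma \ref{A} (a), the automorphism tower of $G$ is
$$
G(A_0)\le G(A_1)\le G(A_2)\le\ldots\le G(A_\omega),
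$$
and its last term is complete. Thus $\tau(G)$ is the least $\alpha\le\omega$ such that $A_\alpha=A_\omega$. For $j<\omega$, the group $G(A_j)$ contains $G$ as a finite index subgroup, so it is hyperbolic and has property (T). A finite normal subgroup of $G(A_j)$ meets $M$ trivially, so it is trivial by Lemma \ref{cent}. Hence $G(A_j)\in\mathcal K$.

Suppose that $s=\infty$. Then $|K_i|=2^{4i}$, so $A_\omega$ is infinite by Lemma \ref{A} (b). Since every $A_j$ is finite, $\tau(G)=\omega$ and the orders $|A_j|$ strictly increase. The group $A_j$ can be recovered from the abstract group $G(A_j)$: factor out the subgroup generated by the elements of order $q$ and take the largest abelian normal subgroup. Hence the groups $G(A_j)$ are pairwise non-isomorphic.

Now suppose that $s<\infty$. The group $\Gamma$ acts trivially on the factors of a series of length $j+1$ in the abelian group $A_j$. So it acts on $A_j$ through a nilpotent group of class at most $j$. In particular, the perfect group $B$ acts trivially on $A_\omega$. The elements of $A_\omega$ are thus functions on the finite set $B\backslash\Gamma$. Therefore $A_\omega$ is finite, and so is $\tau(G)$.

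By Lemma \ref{A} (b), $A_\omega$ contains $K=K_s$, on which $Q$ acts faithfully. Thus $\tau(G)$ is at least the nilpotency class of $Q$. These classes are unbounded as $s$ grows. Indeed, the product of the groups $Q$ over all finite $s$ contains the group $Q$ for $s=\infty$, which is an infinite Kazhdan group and hence is not nilpotent. So $\mathcal K$ contains groups of arbitrarily large finite height. Since $\tau(G(A_j))=\tau(G)-j$ for $0\le j\le\tau(G)$, every finite height occurs.
\end{proof}

The proof of the second theorem is independent of the preceding construction, and we reset the notation.

\begin{proof}[Proof of Theorem \ref{per}]
Let $V$ be a vector space over $\QQ$ with basis $f_1,\ldots,f_{2n}$. Define $f_i$ for all $i\in\ZZ$ by the rule $f_{i+2n}=f_i/2$. Let $L_i$ be the additive subgroup generated by all $f_k$ with $k\le i$. It is a lattice with basis $f_{i-2n+1},\ldots,f_i$, and we have
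$$
|L_{i+1}:L_i|=2,\qquad L_{i+2n}=\tfrac12L_i .
$$
Let $\beta$ be the alternating form such that $\beta(f_i,f_{2n+1-i})=1$ for $1\le i\le n$ and all other pairs of basis vectors are orthogonal. For all integers $a$ and $b$, we have $\beta(f_a,f_b)=0$ unless $a+b\equiv1\pmod{2n}$, and $\beta(f_a,f_b)=\pm1$ if $a+b=2n+1$.

Let $Q$ be the group of all similitudes of $\beta$ that preserve every $L_i$. It contains $-1$ and is commensurable with $Sp_{2n}(\ZZ)$. Put
$$
G_i=L_i\rtimes Q\le V\rtimes GL(V).
$$
These groups are linear and finitely presented. Each has a finite index subgroup that is a lattice in $\mathbb R^{2n}\rtimes Sp_{2n}(\mathbb R)$, so it has property (T) by \cite[Sections 1.5 and 1.7]{BHV}. The centralizer of $G_i$ in $V\rtimes GL(V)$ is trivial. We will show that $G_0\le G_1\le\ldots$ is the automorphism tower of $G_0$.

We first claim that
\begin{equation}\label{next}
L_{i+1}=\{v\in V\mid gv-v\in L_i\text{ for all } g\in Q\}.
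\end{equation}
The inclusion $\subseteq$ holds because $|L_{i+1}:L_i|=2$. For the converse, define
$$
X_j(v)=\begin{cases}\beta(v,f_{2n-j})f_j+\beta(v,f_j)f_{2n-j}&\text{if } n\nmid j,\\ \beta(v,f_{2n-j})f_j&\text{if } n\mid j.\end{cases}
$$
The vectors $f_j$ and $f_{2n-j}$ are orthogonal, and they are proportional exactly when $n\mid j$. Hence $X_j^2=0$ and $1+X_j$ preserves $\beta$. Moreover, $X_j(f_k)\in\{0,\pm f_{k-1}\}$ for all $k$, so $1+X_j\in Q$. Write $v=\sum a_jf_{j+1}$, where $i-2n<j\le i$. For these $j$, the $f_j$-coordinate of $X_j(v)$ in the basis of $L_i$ is $\pm a_j$. If $v$ belongs to the right side of (\ref{next}), then all $a_j$ are integers, and the claim follows.

By Zariski density of finite index subgroups of $Sp_{2n}(\ZZ)$, every abelian normal subgroup of $Q$ lies in $\{\pm1\}$. A normal subgroup of $G_i$ containing an element with linear part $-1$ also contains $2L_i$, so it is not abelian. Therefore $L_i$ is the largest abelian normal subgroup of $G_i$.

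Now let $\phi\colon G_i\to G_j$ be an isomorphism. It restricts to an isomorphism $L_i\to L_j$, which extends to an element $g\in GL(V)$ normalizing $Q$. The form $\beta(g\,\cdot,g\,\cdot)$ is invariant under a finite index subgroup of $Sp_{2n}(\ZZ)$, so it equals $\lambda\beta$ for some $\lambda\in\QQ^\times$. Then
$$
|\lambda|^n=|\det g|=2^{i-j},
$$
which forces $i\equiv j\pmod n$. Conversely, the linear map $f_k\mapsto f_{k+n}$ is a similitude with multiplier $-1/2$ that takes each $L_k$ to $L_{k+n}$. It normalizes $Q$ and conjugates $G_i$ to $G_{i+n}$.

Finally, suppose that $i=j$. By (\ref{next}), the map $g$ preserves $L_k$ for all $k\ge i$, and hence for all $k$. So $g\in Q$. After composing $\phi$ with an inner automorphism, we may assume that $g=1$. Then $\phi$ is the identity on $L_i$ and on $G_i/L_i$, so it is given by a cocycle $b\colon Q\to L_i$. Since $-1$ is central in $Q$, we have $2b(h)=(1-h)b(-1)$ for all $h\in Q$. Thus $\phi$ is the conjugation by the vector $b(-1)/2$, which belongs to $L_{i+1}$ by (\ref{next}). As $G_i$ has index $2$ and trivial centralizer in $G_{i+1}$, we conclude that $\Aut(G_i)=G_{i+1}$. The group $G=G_0$ has all the required properties.
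\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} H. Bass, R. Kulkarni, Uniform tree lattices, \emph{J. Amer. Math. Soc.} \textbf{3} (1990), 843--902.

\bibitem{BHV} B. Bekka, P. de la Harpe, A. Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{BO} I. Belegradek, D. Osin, Rips construction and Kazhdan property (T), \emph{Groups Geom. Dyn.} \textbf{2} (2008), 1--12.

\bibitem{BW} I. Bumagin, D. Wise, Every group is an outer automorphism group of a finitely generated group, \emph{J. Pure Appl. Algebra} \textbf{200} (2005), 137--147.

\bibitem{CL} P.-E. Caprace, A. Le Boudec, Bounding the covolume of lattices in products, \emph{Compos. Math.} \textbf{155} (2019), 2296--2333.

\bibitem{CIOS} I. Chifan, A. Ioana, D. Osin, B. Sun, Small cancellation and outer automorphisms of Kazhdan groups acting on hyperbolic spaces, \emph{Algebr. Geom. Topol.} \textbf{25} (2025), 5463--5501. Results are numbered as in arXiv:2304.07455.

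\bibitem{Dah} F. Dahmani, Combination of convergence groups, \emph{Geom. Topol.} \textbf{7} (2003), 933--963.

\bibitem{DF} J. Dyer, E. Formanek, The automorphism group of a free group is complete, \emph{J. London Math. Soc. (2)} \textbf{11} (1975), 181--190.

\bibitem{Fin} \emph{Finite groups have no nontrivial periodic automorphism towers}, preprint, arXiv:2612.41408.

\bibitem{Gro} M. Gromov, Random walk in random groups, \emph{Geom. Funct. Anal.} \textbf{13} (2003), 73--146; addendum by L. Silberman, ibid., 147--177.

\bibitem{HK} Y. Halevi, I. Kaplan, An automorphism tower of length $\kappa^+$, preprint, arXiv:2609.12010.

\bibitem{Ham} J. D. Hamkins, How tall is the automorphism tower of a group?, arXiv:math/9808094.

\bibitem{Hull} M. Hull, Small cancellation in acylindrically hyperbolic groups, \emph{Groups Geom. Dyn.} \textbf{10} (2016), 1077--1119.

\bibitem{Hulse} J. A. Hulse, Automorphism towers of polycyclic groups, \emph{J. Algebra} \textbf{16} (1970), 347--398.

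\bibitem{KM} D. Kazhdan, G. Margulis, A proof of Selberg's hypothesis, \emph{Mat. Sb.} \textbf{75} (1968), 163--168.

\bibitem{LS} R. Lyndon, P. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{OW} Y. Ollivier, D. Wise, Kazhdan groups with infinite outer automorphism group, \emph{Trans. Amer. Math. Soc.} \textbf{359} (2007), 1959--1976.

\bibitem{Ols} A. Yu. Olshanskii, On residualing homomorphisms and $G$-subgroups of hyperbolic groups, \emph{Internat. J. Algebra Comput.} \textbf{3} (1993), 365--409.

\bibitem{Osi06} D. Osin, Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems, \emph{Mem. Amer. Math. Soc.} \textbf{179} (2006), no. 843.

\bibitem{Osi06b} D. Osin, Elementary subgroups of relatively hyperbolic groups and bounded generation, \emph{Internat. J. Algebra Comput.} \textbf{16} (2006), 99--118.

\bibitem{Osi10} D. Osin, Small cancellations over relatively hyperbolic groups and embedding theorems, \emph{Ann. of Math. (2)} \textbf{172} (2010), 1--39.

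\bibitem{Pau} F. Paulin, Outer automorphisms of hyperbolic groups and small actions on $\mathbb R$-trees, in \emph{Arboreal group theory}, MSRI Publ. 19, Springer, 1991, 331--343.

\bibitem{RS} U. Rehmann, C. Soul\'e, Finitely presented groups of matrices, in \emph{Algebraic $K$-theory}, Lecture Notes in Math. 551, Springer, 1976, 164--169.

\bibitem{ThA} A. Thomas, Lattices acting on right-angled buildings, \emph{Algebr. Geom. Topol.} \textbf{6} (2006), 1215--1238.

\bibitem{Th85} S. Thomas, The automorphism tower problem, \emph{Proc. Amer. Math. Soc.} \textbf{95} (1985), 166--168.

\bibitem{ThMO} S. Thomas, Periodic automorphism towers, question on MathOverflow.

\bibitem{Wie} H. Wielandt, Eine Verallgemeinerung der invarianten Untergruppen, \emph{Math. Z.} \textbf{45} (1939), 209--244.

\end{thebibliography}

\end{document}
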